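\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\p{\partial}
\def\cS{\mathcal{S}}
\def\cD{\mathcal{D}}
\def\cC{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{propA}{Proposition A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Energy Estimate Above a Flat Bottom]{A short proof of the energy estimate for 3D gravity waves above a flat bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Wang's $L^2$--$L^\infty$ type energy estimate for the $3D$ gravity water waves system above a flat bottom. The gain of a derivative at low frequencies comes from one Schauder estimate, and the energy estimate itself comes from the Leibniz rule and one integration by parts in the fluid. The Dirichlet--Neumann operator is neither expanded nor paralinearized. The original statement needs one correction: at the top order, the velocity potential must be replaced by its good unknown. An example shows that the statement is false without this correction.
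\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The gravity waves system above a flat bottom}
Consider an ideal irrotational fluid under unit gravity in the region
\[
\Omega(t)=\{(x,y)\in\R^2\times\R:\ -1<y<h(t,x)\},
\]
with free surface $\Gamma(t)=\{y=h(t,x)\}$ and bottom $\Sigma=\{y=-1\}$. The velocity is $u=\nabla_{x,y}\phi$, where
\begin{equation}\label{laplace}
\Delta_{x,y}\phi=0,\qquad \phi|_{\Gamma}=\psi,\qquad \p_y\phi|_{\Sigma}=0 .
\end{equation}
Let $V$ and $B$ be the horizontal and vertical parts of $u|_\Gamma$. Then $\nabla\psi=V+B\nabla h$, and the Dirichlet--Neumann operator is $G(h)\psi=B-V\cdot\nabla h$. The equations of motion are
\begin{equation}\label{ww}
\left\{\begin{aligned}
\p_th&=G(h)\psi,\\
\p_t\psi&=-h-\frac12|\nabla\psi|^2+\frac{(G(h)\psi+\nabla h\cdot\nabla\psi)^2}{2(1+|\nabla h|^2)}.
\end{aligned}\right.
\end{equation}
The linear dispersion relation is given by $\Lambda=\sqrt{|\nabla|\tanh|\nabla|}$.

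\subsection{Motivation and the main result}
Long waves above a flat bottom disperse weakly. For the global theory one therefore wants an energy estimate in which the linear part of the growth rate sees only derivatives of $(h,\Lambda\psi)$. Wang obtained such an estimate in \cite[Theorem 1.1]{W1} and used it in \cite{W2}. With the usual Littlewood--Paley projections $P_k$, his norms are
\begin{gather*}
\|f\|_{\widetilde{W^4}}=\|P_{\le0}f\|_{L^\infty}+\sum_{k\ge0}2^{4k}\|P_kf\|_{L^\infty},\\
\|f\|_{\widehat{W^{4,\alpha}}}=\sum_{k\in\mathbb Z}(2^{\alpha k}+2^{4k})\|P_kf\|_{L^\infty},\qquad \widehat{W^4}=\widehat{W^{4,0}} .
\end{gather*}
As in \cite{W1}, the good unknown is $\omega=\psi-T_Bh$, where $T$ is Bony's paraproduct.

\begin{theorem}\label{main}
Let $N\ge6$ be an integer, $\alpha\in(0,1]$ and $0<\delta<c$, where $c=c(N)$ is small. Suppose that $(h_0,\Lambda\psi_0)\in H^{N+1/2}(\R^2)\times H^N(\R^2)$ and
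\[
\|(h_0,\Lambda\psi_0)\|_{\widetilde{W^4}}\le\delta .
\]
Then, for some $T>0$, the system \eqref{ww} has a unique solution with these data such that $(h,\Lambda\psi)\in C^0([0,T];H^N\times H^{N-1/2})$. This solution satisfies
\[
(h,\Lambda\omega)\in C^0([0,T];H^N\times H^N).
\]
On $[0,T]$ the energy $E_N$ defined in \eqref{energy} is comparable to $\|(h,\Lambda\omega)\|_{H^N}^2$, and
\begin{equation}\label{mainest}
\Big|\frac{d}{dt}E_N\Big|\lesssim_N\Big[\|(h,\Lambda\psi)\|_{\widehat{W^{4,\alpha}}}+\|(h,\Lambda\psi)\|_{\widehat{W^4}}^2\Big]E_N .
\end{equation}
\end{theorem}

The hypotheses and the growth rate are those of \cite{W1}. The following remarks describe the two differences in the statement.

\begin{remark}[A necessary correction]
In \cite{W1} the $H^N\times H^N$ regularity and the size of the energy are stated for $(h,\Lambda\psi)$ instead of $(h,\Lambda\omega)$. In that form both assertions are false. The appendix gives admissible data for which $\|\Lambda\psi(t)\|_{H^N}$ is unbounded on every interval $[0,T']$. The argument of \cite{W1} also controls $\omega$. The return from $\omega$ to $\psi$ in \cite[Section 4.3]{W1} overlooks that $\Lambda T_Bh$ costs half a derivative of $h$.
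\end{remark}

\begin{remark}[The choice of energy]
Our energy differs from Wang's, but is equivalent to it. His functional is a squared $H^N$ norm of
\[
\big(h+T_{\sqrt a-1}h,\ \Lambda(\omega+T_\beta\omega)\big),
\]
where $a$ is the Taylor coefficient and $\beta$ is a symbol of order zero and size $O(|\nabla h|^2)$. The operators $T_{\sqrt a-1}$ and $T_\beta$ ignore frequencies below $1$ and have norm $O(\delta)$, by Lemma \ref{pointwise}. Hence his functional is comparable to $\|(h,\Lambda\omega)\|_{H^N}^2$ as well. We prove the differential inequality for $E_N$. For Wang's functional this gives the integrated inequality, which is the form used in \cite{W2}.
\end{remark}

\subsection{Previous results}
Local well-posedness in finite depth is due to Lannes \cite{L1}. For rough data see Alazard--Burq--Zuily \cite{ABZ} and Wang--Zhang--Zhao--Zheng \cite{WZZZ}. As in \cite{W1}, we quote local existence and uniqueness from the literature, and the task is to prove \eqref{mainest}.

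The proof in \cite{W1} derives a fixed point formula for the potential, paralinearizes the Laplace equation in a second system of coordinates, factors the resulting operator, and symmetrizes \eqref{ww}. It follows Alazard--M\'etivier \cite{AM} and \cite{ABZ}, and tracks the low frequencies in every remainder. That $\omega$ is the right variable at the top order is well known from these works. See also the discussion by Ifrim--Pineau--Tataru \cite{IPT}, who treat infinite depth.

The devices that we use instead have earlier sources. Energies made of an interior integral and a surface integral weighted by the Taylor coefficient go back to Christodoulou--Lindblad \cite{CL}. The elliptic estimate of the material derivative of the pressure is used there and by Ifrim--Pineau--Tataru--Taylor \cite{IPTT}, who prove energy estimates with pointwise control norms for droplets. The interior good unknowns are Alinhac's \cite{A}. We use them as Masmoudi--Rousset \cite{MR} do; see also \cite{CaL,F,LZ}. Our contribution is to show that, above a flat bottom, this classical scheme yields Wang's low frequency gain directly.

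\subsection{Main ideas and the outline of this paper}
Regard $\psi(x)$ as a function in the fluid. Since the bottom is flat, $\phi-\psi$ satisfies homogeneous conditions on both boundaries, and its Laplacian is $-\Delta_x\psi$. Schauder's estimate therefore bounds the gradient of $u$ by $\nabla^2\psi$, with no lower order term. Subtracting the hydrostatic pressure $h-y$ from the pressure works in the same way. These subtractions are familiar as the first step of the shallow water expansion \cite{L2}.

Next, differentiate the Euler equations $N$ times horizontally. The good unknowns absorb the terms that lose a derivative. In every remaining product, each factor carries at least one derivative. So the factor placed in $L^\infty$ is always one that the Schauder estimate controls, and no division into frequency cases is needed.

\medskip
\noindent\textbf{Outline.} Section \ref{prelim} fixes the notation and lists the quoted facts. Section \ref{elliptic} contains the elliptic estimates, Section \ref{good} the differentiated equations, and Section \ref{final} the proof of Theorem \ref{main}. The appendix contains the counterexample and is not used in that proof.

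\section{Preliminary}\label{prelim}

\subsection{Notations}
Implicit constants depend only on $N$. We identify $\Omega(t)$ with the strip $\cS=\R^2\times(-1,0)$ through
\[
y=z+\eta,\qquad \eta=(1+z)h(t,x),
\]
and use the same letter for a function in both sets of coordinates. Let $\p_0,\dots,\p_3$ be the derivatives in $(t,x_1,x_2,z)$, and let $D_0,\dots,D_3$ be those in $(t,x_1,x_2,y)$. For $0\le i\le3$,
\begin{equation}\label{chain}
\p_i=D_i+(\p_i\eta)D_3,\qquad D_i=\p_i-\frac{\p_i\eta}{1+h}\,\p_3 .
\end{equation}
Put $\nabla=(\p_1,\p_2)$, $D=(D_1,D_2,D_3)$, $\Delta=D\cdot D$ and $\cD=D_0+u\cdot D$. A repeated index $i$ is summed over $1,2,3$. We write $\|\cdot\|_m$ for the norm of $H^m(\cS)$ and $|\cdot|_s$ for that of $H^s(\R^2)$. Note that $|\Lambda f|_s\sim|\nabla f|_{s-1/2}$. H\"older norms $C^s$ include the supremum norm.

Let $p$ be the pressure, $q=p+y$ and $n=(-\nabla h,1)$. The system \eqref{ww} is equivalent to the irrotational case of the Euler equations
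\begin{equation}\label{euler}
\left\{\begin{aligned}
&\cD u+Dq=0,\quad D\cdot u=0&&\text{in }\Omega,\\
&q=h,\quad \p_th=n\cdot u&&\text{on }\Gamma,\\
&u_3=0&&\text{on }\Sigma;
\end{aligned}\right.
\end{equation}
see \cite[Chapter 1]{L2}. In this case $q$ is determined by
\begin{equation}\label{pressure}
\Delta q=-|Du|^2,\qquad q|_\Gamma=h,\qquad D_3q|_\Sigma=0 .
\end{equation}
The Taylor coefficient is $a=1-D_3q|_\Gamma$. The field $\cD$ is tangent to both boundaries, and on $\Gamma$ it acts as $\p_t+V\cdot\nabla$.

\subsection{Product estimates}
On $\R^2$ and on $\cS$ we use the Gagliardo--Nirenberg--Moser inequality \cite[Chapter 13]{T},
\begin{equation}\label{moser}
\|\p^\mu f\,\p^\nu g\|_{L^2}\lesssim\|f\|_{L^\infty}\|g\|_{H^m}+\|f\|_{H^m}\|g\|_{L^\infty},\qquad|\mu|+|\nu|\le m,
\end{equation}
and its companion $|h/(1+h)|_m\lesssim|h|_m$ for $\|h\|_{L^\infty}\le1/2$. Paraproducts are needed only to compare $\omega$ with $u$, through the bounds \cite[Chapter 2]{BCD}
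\begin{equation}\label{para}
|T_fg|_s+|fg-T_gf|_s\lesssim\|f\|_{L^\infty}|g|_s,\qquad s>0 .
\end{equation}

\subsection{Elliptic regularity and local existence}
Let $m\ge5$ be an integer, $h\in H^m(\R^2)$ and $\inf(1+h)>0$. Then our change of variables identifies $H^m(\Omega)$ with $H^m(\cS)$. We quote two qualitative facts.

\smallskip
\noindent\textbf{(E)} The map $f\mapsto(\Delta f,f|_\Gamma)$ is an isomorphism
\[
\{f\in H^m(\cS):\ \p_3f|_\Sigma=0\}\longrightarrow H^{m-2}(\cS)\times H^{m-1/2}(\R^2),
\]
and it depends smoothly on $h\in H^m$. This is classical elliptic regularity (Lax--Milgram and difference quotients). We use a bound for the inverse only when $h=0$.

\smallskip
\noindent\textbf{(L)} \cite[Theorem 1.1]{WZZZ} Take $h$ as above and a divergence free $u\in H^m(\Omega)$ with $u_3|_\Sigma=0$, and assume $\inf a>0$. Then, for some $T>0$, \eqref{euler} has a unique solution $(h,u)\in C^0([0,T];H^m\times H^m)$ with these data.

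\smallskip
If $h\in H^N$ and $\nabla\psi\in H^{N-1}$, then (E) gives $\phi-\psi\in H^N(\cS)$. Hence $u\in H^{N-1}(\cS)$ and $q\in H^N(\cS)$, with continuous dependence on $(h,\nabla\psi)$.

By an \emph{$H^N$ solution} we mean an irrotational solution of \eqref{euler} with $(h,u)\in C^0_tH^N$. For such a solution, (E) with $m=N$ gives $q\in C^0_tH^N$. Then \eqref{euler} gives $(h,u)\in C^1_tH^{N-1}$, and (E) with $m=N-1$ gives the same for $q$. Thus
\begin{equation}\label{reg}
(h,u,q)\in C^0_tH^N\cap C^1_tH^{N-1}.
\end{equation}

\section{Estimates of the velocity and the pressure}\label{elliptic}

From now on we assume
\begin{equation}\label{small}
\|(h,\Lambda\psi)\|_{\widetilde{W^4}}\le2\delta .
\end{equation}
In particular $\|h\|_{C^4}\lesssim\delta$, so H\"older norms of order less than $4$ on $\Omega$ and on $\cS$ are equivalent. Define
\[
A=\|\nabla h\|_{C^{5/2}}+\|\nabla^2\psi\|_{C^{3/2}},\qquad K=1+\|\nabla\psi\|_{L^\infty},\qquad X=|h|_N+\|u\|_N .
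\]
With $k_+=\max(k,0)$ we have $\|P_k\nabla\psi\|_{L^\infty}\lesssim2^{k_+/2}\|P_k\Lambda\psi\|_{L^\infty}$. Hence $A\lesssim\sum_k2^{k+5k_+/2}\|P_k(h,\Lambda\psi)\|_{L^\infty}$, and
\begin{equation}\label{AK}
A\lesssim\|(h,\Lambda\psi)\|_{\widehat{W^{4,1}}}\lesssim\delta,\qquad K\lesssim1+\|\Lambda\psi\|_{\widehat{W^4}} .
\end{equation}
Our goal is the bound $|\frac{d}{dt}E_N|\lesssim KAX^2$.

\subsection{$L^\infty$ type estimates}
The next lemma is the source of the low frequency gain.

\begin{lemma}\label{pointwise}
If $h\in H^N$ and $\nabla\psi\in H^{N-1}$, then
\begin{equation}\label{holder}
\|u-(\nabla\psi,0)\|_{C^{5/2}}+\|Du\|_{C^{3/2}}+\|Dq\|_{C^{3/2}}\lesssim A .
\end{equation}
In particular $\|u\|_{L^\infty}\lesssim K$ and $\|B\|_{C^{5/2}}+\|a-1\|_{L^\infty}\lesssim A$. For an $H^N$ solution we also have
\begin{equation}\label{Dta}
\|\p_ta+\nabla\cdot(aV)\|_{L^\infty}\lesssim A .
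\end{equation}
\end{lemma}

\begin{proof}
Suppose that $D_3f|_\Sigma=0$. Regard $f_0=f|_\Gamma$ as a function on $\Omega$ independent of $y$, and suppose that $g=f-f_0\in H^5(\cS)\subset C^{7/2}$. Then $g|_\Gamma=0$, $D_3g|_\Sigma=0$, and $g$ vanishes at infinity. After even reflection across $\Sigma$, the maximum principle gives
\[
|g|\le\tfrac12\big(4-(1+y)^2\big)\|\Delta g\|_{L^\infty}.
\]
The interior and boundary Schauder estimates \cite[Chapter 6]{GT}, applied on balls of a fixed radius, now yield
\begin{equation}\label{schauder}
\|f-f_0\|_{C^{s+2}}\lesssim\|\Delta f\|_{C^s}+\|\Delta f_0\|_{C^s},\qquad s\in\{\tfrac12,\tfrac32\}.
\end{equation}
Taking $f=\phi$ and $s=3/2$, we get $\|\phi-\psi\|_{C^{7/2}}\lesssim A$. Taking $f=q$ and $s=1/2$, we then get $\|q-h\|_{C^{5/2}}\lesssim A^2+A$. This proves \eqref{holder}.

For \eqref{Dta} take $f=\cD q$, which lies in $H^{N-1}(\cS)$ by \eqref{reg}. Its trace on $\Gamma$ is $(\p_t+V\cdot\nabla)h=B$. Moreover,
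\begin{equation}\label{commute}
D_3\cD q=\cD D_3q+D_3u\cdot Dq .
\end{equation}
This vanishes on $\Sigma$, where $D_3q=0$ and $D_3u_j=D_ju_3=0$ for $j=1,2$. The symmetric matrix $M=Du$ satisfies $\cD M=-M^2-D^2q$. Since $\Delta u=0$ and $\Delta q=-\operatorname{tr}M^2$, we find
\[
\Delta\cD q=\cD\Delta q+2\operatorname{tr}(MD^2q)=4\operatorname{tr}(MD^2q)+2\operatorname{tr}M^3 .
\]
Thus \eqref{holder} and \eqref{schauder} give $\|\cD q\|_{C^{5/2}}\lesssim A$. By \eqref{commute}, $(\p_t+V\cdot\nabla)a=-\cD D_3q|_\Gamma=O(A)$. Finally, $a\nabla\cdot V=O(A)$ by \eqref{holder}.
\end{proof}

\subsection{$L^2$ type estimates}

\begin{lemma}\label{sobolev}
If $h\in H^N$ and $u\in H^N(\cS)$, then
\begin{gather}
\|q\|_N+\|Dq\|_{N-1}+\|Du\|_{N-1}\lesssim X,\label{qN}\\
X\sim|h|_N+\|u\|_0+\|\p_1^Nu\|_0+\|\p_2^Nu\|_0,\label{tangential}\\
X\sim|h|_N+|\Lambda\omega|_N.\label{omega}
\end{gather}
\end{lemma}

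\begin{proof}
By \eqref{chain} and \eqref{moser}, for $1\le i\le3$ and $m\le N-1$,
\begin{equation}\label{perturb}
\|(D_i-\p_i)f\|_m\lesssim\delta\|f\|_{m+1}+\|\p_3f\|_{L^\infty}|h|_N .
\end{equation}
Let $f$ be one of $q,u_1,u_2$. Then $\p_3f|_\Sigma=0$, and $\|Df\|_{C^1}\lesssim\delta$ by Lemma \ref{pointwise}. By \eqref{perturb}, the difference
\[
\Delta f-\p_i\p_if=(D_i-\p_i)D_if+\p_i(D_i-\p_i)f
\]
has $H^{N-2}$ norm $\lesssim\delta(\|f\|_N+|h|_N)$. Applying (E) for the flat strip and absorbing $\delta\|f\|_N$, we obtain
\begin{equation}\label{HN}
\|f\|_N\lesssim\|\Delta f\|_{N-2}+\big|(f|_\Gamma)\big|_{N-1/2}+\delta|h|_N .
\end{equation}
Now \eqref{perturb} gives $\|Du\|_{N-1}\lesssim X$, and so $\|\Delta q\|_{N-2}\lesssim\delta X$ by \eqref{moser}. The rest of \eqref{qN} follows from \eqref{HN} and \eqref{perturb}.

Since $u$ is divergence free and curl free, \eqref{perturb} also gives
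\begin{equation}\label{divcurl}
\p_3u=(\p_1u_3,\ \p_2u_3,\ -\p_1u_1-\p_2u_2)+r,\qquad\|r\|_{N-1}\lesssim\delta X .
\end{equation}
In any derivative of $u$ of order at most $N$, we can therefore replace the vertical derivatives by horizontal ones, one at a time, with errors $O(\delta X)$ in $L^2$. Plancherel's theorem in $x$ then gives \eqref{tangential}.

The identity \eqref{divcurl} also expresses the gradient of $u_3$ through the gradients of $u_1$ and $u_2$. Since $u_3|_\Sigma=0$, Poincar\'e's inequality and \eqref{HN} give
\[
\|u\|_N\lesssim\|(u_1,u_2)\|_N+\delta X\lesssim|V|_{N-1/2}+\delta X .
\]
Conversely, $|(V,B)|_{N-1/2}\lesssim X$ by the trace theorem. Finally,
\begin{equation}\label{gradomega}
\nabla\omega=V+(B\nabla h-T_B\nabla h)-T_{\nabla B}h,
\end{equation}
so $|\nabla\omega-V|_{N-1/2}\lesssim\delta X$ by \eqref{para}. This proves \eqref{omega}.
\end{proof}

\section{The system satisfied by the good unknowns}\label{good}

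Consider an $H^N$ solution satisfying \eqref{small}. Let $Z$ be $\p_1^N$ or $\p_2^N$, and put
\[
f^\sharp=Zf-(Z\eta)D_3f,\qquad \cC(f,g)=Z(fg)-fZg-gZf .
\]
Both factors are differentiated in every term of $\cC(f,g)$. Applying \eqref{moser} to $\nabla f$ and $\nabla g$ with $m=N-2$, we get
\begin{equation}\label{leibniz}
\|\cC(f,g)\|_{L^2}\lesssim\|\nabla f\|_{L^\infty}\|g\|_{H^{N-1}}+\|f\|_{H^{N-1}}\|\nabla g\|_{L^\infty}.
\end{equation}
By \eqref{reg}, the identities below make sense in $L^2_zH^{-1}_x$, or in $H^{-1}(\R^2)$ on the boundary. Bounded Lipschitz functions act on these spaces by multiplication.

\begin{lemma}\label{alinhac}
Let $R_lf=D_l(f^\sharp)-(D_lf)^\sharp$. Then $\|R_lu\|_0+\|R_lq\|_0\lesssim AX$ for $l=1,2,3$, and $\|R_0u\|_0\lesssim KAX$.
\end{lemma}

\begin{proof}
Apply $Z$ to $\p_lf=D_lf+(\p_l\eta)D_3f$, and subtract
\[
\p_l\big((Z\eta)D_3f\big)=(Z\p_l\eta)D_3f+(Z\eta)\big(D_3D_lf+(\p_l\eta)D_3^2f\big).
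\]
The terms containing $Z\p_l\eta$ cancel, which leaves
\[
\p_l(f^\sharp)=(D_lf)^\sharp+(\p_l\eta)(D_3f)^\sharp+\cC(\p_l\eta,D_3f).
\]
By \eqref{chain} this says $R_lf+(\p_l\eta)R_3f=\cC(\p_l\eta,D_3f)$. Since $\p_3\eta=h$,
\[
R_3f=\frac{\cC(h,D_3f)}{1+h},\qquad R_lf=\cC(\p_l\eta,D_3f)-(\p_l\eta)R_3f .
\]
For $f\in\{u,q\}$ and $l=1,2,3$, Lemmas \ref{pointwise} and \ref{sobolev} give
\[
\|\nabla\p_l\eta\|_{L^\infty}+\|\nabla D_3f\|_{L^\infty}\lesssim A,\qquad\|\p_l\eta\|_{N-1}+\|D_3f\|_{N-1}\lesssim X .
\]
For $\p_0\eta=(1+z)(B-V\cdot\nabla h)$ we have $\|\p_0\eta\|_{C^1}\lesssim KA$ and $\|\p_0\eta\|_{N-1}\lesssim KX$. The lemma now follows from \eqref{leibniz}.
\end{proof}

\begin{proposition}\label{linear}
The functions $U=u^\sharp$, $Q=q^\sharp$ and $\zeta=Zh$ satisfy
\begin{equation}\label{system}
\left\{\begin{aligned}
&\cD U+DQ=F_1,\quad D\cdot U=F_2&&\text{in }\Omega,\\
&Q=a\zeta,\quad(\p_t+V\cdot\nabla)\zeta=n\cdot U+F_3&&\text{on }\Gamma,\\
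&U_3=0&&\text{on }\Sigma,
\end{aligned}\right.
\end{equation}
where $\|F_1\|_0+\|F_2\|_0+|F_3|_0\lesssim KAX$.
\end{proposition}

\begin{proof}
Apply $\sharp$ to the interior equations in \eqref{euler}, using $(fg)^\sharp=f^\sharp g+fg^\sharp+\cC(f,g)$. Apply $Z$ to $\p_th=B-V\cdot\nabla h$. This gives the three differential equations, with
\begin{align*}
F_1&=R_0u+u_iR_iu+(R_1q,R_2q,R_3q)-U_iD_iu-\cC(u_i,D_iu),\\
F_2&=R_iu_i,\\
F_3&=(n\cdot D_3u|_\Gamma)\,\zeta-\cC(V_1,\p_1h)-\cC(V_2,\p_2h).
\end{align*}
The terms containing an $R_l$ are bounded by Lemma \ref{alinhac} and $\|u\|_{L^\infty}\lesssim K$. The others are $O(AX)$ in $L^2$ by \eqref{holder}, \eqref{qN} and \eqref{leibniz}. On $\Gamma$ we have $q=\eta=h$, so $Q=(1-D_3q)Zh=a\zeta$. On $\Sigma$ we have $u_3=\eta=0$, so $U_3=0$.
\end{proof}

\section{Energy estimate}\label{final}

With $U$ and $\zeta$ as in Proposition \ref{linear}, define
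\begin{equation}\label{energy}
\begin{gathered}
E_N=\frac12\int_\Omega|u|^2+\frac12\int_{\R^2}h^2+\sum_{Z\in\{\p_1^N,\p_2^N\}}e_Z,\\
e_Z=\frac12\int_\Omega|U|^2+\frac12\int_{\R^2}a\zeta^2 .
\end{gathered}
\end{equation}
By Lemma \ref{pointwise}, $a=1+O(\delta)$ and $\|U-Zu\|_0\lesssim\delta|h|_N$. Hence \eqref{tangential} and \eqref{omega} give
\begin{equation}\label{equiv}
E_N\sim X^2\sim\|(h,\Lambda\omega)\|_{H^N}^2 .
\end{equation}

\begin{proposition}\label{growth}
On any time interval on which an $H^N$ solution satisfies \eqref{small}, the function $E_N$ is $C^1$ and $|\frac{d}{dt}E_N|\lesssim KA\,E_N$.
\end{proposition}

\begin{proof}
The flow is incompressible and carries $\Omega(t)$, so $\frac{d}{dt}\int_\Omega f=\int_\Omega\cD f$. The sum of the first two terms of $E_N$ is constant, because
\[
\int_\Omega u\cdot\cD u=-\int_\Omega u\cdot Dq=-\int_{\R^2}h\,\p_th .
\]
The same computation for \eqref{system} gives
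\begin{align*}
\frac12\frac{d}{dt}\int_\Omega|U|^2&=-\int_{\R^2}(Q\,n\cdot U)|_\Gamma+\int_\Omega(U\cdot F_1+QF_2),\\
\frac12\frac{d}{dt}\int_{\R^2}a\zeta^2&=\int_{\R^2}a\zeta\,(n\cdot U|_\Gamma+F_3)+\frac12\int_{\R^2}\big(\p_ta+\nabla\cdot(aV)\big)\zeta^2 .
\end{align*}
Since $Q=a\zeta$ on $\Gamma$, the terms containing $n\cdot U$ cancel, and
\begin{equation}\label{identity}
\frac{d}{dt}e_Z=\int_\Omega(U\cdot F_1+QF_2)+\int_{\R^2}a\zeta F_3+\frac12\int_{\R^2}\big(\p_ta+\nabla\cdot(aV)\big)\zeta^2 .
\end{equation}
We have $\|U\|_0+\|Q\|_0+|\zeta|_0\lesssim X$ by \eqref{holder} and \eqref{qN}. So Proposition \ref{linear} and \eqref{Dta} bound the right side by a constant times $KAX^2$.

It remains to justify \eqref{identity} at the regularity \eqref{reg}. Write \eqref{system} on $\cS$, where its coefficients are bounded and Lipschitz in $x$, and apply a mollifier $J_\epsilon$ in $x$. The functions $J_\epsilon U$, $J_\epsilon Q$ and $J_\epsilon\zeta$ are $H^1$ in all their variables, so the computation above applies to them. By Friedrichs' lemma, if $b$ is bounded and Lipschitz, then $[J_\epsilon,b]$ is uniformly bounded and tends strongly to zero, both from $H^{-1}$ to $L^2$ and from $L^2$ to $H^1$. The errors in the three differential equations therefore tend to zero in $L^2$. The error $[J_\epsilon,a]\zeta$ in the condition $Q=a\zeta$ tends to zero in $H^1$, and it is paired with $n\cdot J_\epsilon U|_\Gamma$, which is bounded in $H^{-1}$. By dominated convergence, \eqref{identity} holds after integration in time. Its right side is continuous in $t$ by \eqref{reg}, so $e_Z$ is $C^1$.
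\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that the initial velocity $u_0$ lies in $H^N(\cS)$. Whenever $u\in H^N(\cS)$, \eqref{omega} and \eqref{para} give
\[
\|u\|_N\lesssim|h|_{N+1/2}+|\Lambda\psi|_N .
\]
Convolve $(h_0,\psi_0)$ with a nonnegative mollifier, which does not increase the $\widetilde{W^4}$ norm. By (E), the resulting velocities lie in $H^N(\cS)$ and converge to $u_0$ in $H^{N-1}(\cS)$. They are bounded in $H^N(\cS)$ by the last inequality, so $u_0\in H^N(\cS)$.

Lemma \ref{pointwise} gives $a\ge1/2$ at $t=0$, so (L) provides a solution $(h,u)\in C^0_tH^N$. Its vorticity remains zero, because $\cD\operatorname{curl}u=(\operatorname{curl}u)\cdot Du$. It therefore defines a solution of \eqref{ww}. The trace theorem, the formula $\nabla\psi=V+B\nabla h$ and \eqref{gradomega} show that $\Lambda\psi\in C^0_tH^{N-1/2}$ and $\Lambda\omega\in C^0_tH^N$. Any solution with $(h,\Lambda\psi)\in C^0_t(H^N\times H^{N-1/2})$ has $u\in C^0_tH^{N-1}$, so uniqueness follows from (L) with $m=N-1$.

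Since $N-1/2>5$, we have $H^{N-1/2}\subset\widetilde{W^4}$. Hence \eqref{small} holds on $[0,T]$ once $T$ is small enough, and so does \eqref{equiv}. Proposition \ref{growth} and \eqref{AK} give
\[
\Big|\frac{d}{dt}E_N\Big|\lesssim\|(h,\Lambda\psi)\|_{\widehat{W^{4,1}}}\big(1+\|\Lambda\psi\|_{\widehat{W^4}}\big)E_N .
\]
This implies \eqref{mainest}, because $\|f\|_{\widehat{W^{4,1}}}\le2\|f\|_{\widehat{W^{4,\alpha}}}$ for every $\alpha\in[0,1]$.
\end{proof}

\section*{Appendix: The good unknown cannot be replaced by $\psi$}

\begin{propA}
For every $\delta\in(0,c)$ there is $\psi_0\in H^{N+1/2}(\R^2)$ with $\|\Lambda\psi_0\|_{\widetilde{W^4}}\le\delta$ such that the solution with data $(0,\psi_0)$ satisfies
\[
\sup_{0\le t\le T'}|\Lambda\psi(t)|_N=\infty\qquad\text{for every }T'\in(0,T].
\]
\end{propA}

\begin{proof}
Choose a real $B_0\in H^{N-1/2}$ with spectrum in $\{|\xi|\ge1\}$ such that $B_0(0)\ne0$ and $B_0$ is not of class $H^{N-1/3}$ on any neighborhood of $0$. For example, cut off $|x|^{N-7/5}$, remove its low frequencies, and add a suitable Schwartz function. Multiply $B_0$ by a small constant and put $\psi_0=\Lambda^{-2}B_0$. Since $h_0=0$, we have $B|_{t=0}=\Lambda^2\psi_0=B_0$. In this proof, constants may depend on the solution.

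Suppose that $\Lambda\psi$ is bounded in $H^N$ on $[0,T']$. Then $B\nabla h=\nabla\psi-V$ and $B$ are bounded in $H^{N-1/2}$, and $B$ stays away from zero near $(t,x)=(0,0)$. So, for small $t$, the function $h(t)$ is bounded in $H^{N+1/2}$ on a fixed ball around $0$.

We use the following estimate from \cite[Section 4]{ABZ}: for $s>2$, the norm $|a-1|_{s-1/2}$ is bounded by a nondecreasing function of $|(h,\psi)|_{s+1/2}+|(V,B)|_s$. Here $\psi\in C^0_tH^N$, since $\psi_0\in L^2$ and $\p_t\psi\in C^0_tL^2$. Taking $s=N-1/2$, we see that $a-1$ is bounded in $H^{N-1}$.

Let $\Phi(t)$ be the flow of $V$. By \eqref{euler},
\[
\p_t(h\circ\Phi)=B\circ\Phi,\qquad\p_t(B\circ\Phi)=(a-1)\circ\Phi .
\]
Hence $|h\circ\Phi-tB_0|_{N-1}\lesssim t^2$. Also $|h|_{N-1}+|\Phi-\mathrm{id}|_{N-1}\lesssim t$. For $|\gamma|=N-1$, the chain rule and \eqref{moser} therefore give $|\p^\gamma(h\circ\Phi)-(\p^\gamma h)\circ\Phi|_0\lesssim t^2$, and so
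\[
\big|\p^\gamma B_0-t^{-1}(\p^\gamma h)\circ\Phi\big|_0\lesssim t .
\]
Let $\chi$ be a cutoff with small support that equals $1$ near $0$. Then $\chi\cdot(\p^\gamma h)\circ\Phi$ is bounded in $H^{3/2}$ for small $t$, and consequently
\[
|P_k(\chi\p^\gamma B_0)|_0\lesssim t^{-1}2^{-3k/2}+t .
\]
For large $k$, the choice $t=2^{-3k/4}$ makes the right side $O(2^{-3k/4})$. Thus $\chi\p^\gamma B_0\in H^{2/3}$ whenever $|\gamma|=N-1$. This means that $B_0$ is of class $H^{N-1/3}$ near $0$, a contradiction.
\end{proof}

By uniqueness, these data have no solution with $(h,\Lambda\psi)\in C^0_t(H^N\times H^N)$. Both $E_N$ and the energy of \cite{W1} stay bounded on $[0,T]$, so neither is comparable to $\|(h,\Lambda\psi)\|_{H^N}^2$.

\end{document}
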